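\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BC}{\mathrm{BC}}
\begin{document}

\title{Matching Bounds on the Capacity of Noisy Deletion and Insertion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much capacity is lost to synchronization errors when the channel is also noisy. Let an i.i.d. deletion channel with deletion probability $d$ be followed by a binary-input memoryless symmetric channel of capacity $c$ nats. We prove that the capacity of the cascade equals
\[
(1-d)c-\Theta\!\left(d(1-d)\ln\big(1+c^{6/5}d^{-4/5}\big)\right),
\]
with absolute constants, for all $d$ and all such channels. For $d\le c^{3/2}$ we determine the capacity up to an additive $O(d)$. In particular, for every fixed $d$, the deletion-substitution and BPSK deletion-AWGN channels have capacity $(1-d)c-\Theta(c^{6/5})$ as the noise grows. For the deletion-AWGN channel with real inputs and an average power constraint, we show that the low-SNR loss is of order $\mathrm{SNR}^{5/4}$. Hence the wideband slope is zero, and BPSK is not second-order optimal. Finally, we find the exact leading term of the capacity of Gallager's insertion-deletion-substitution channel at high noise. For the random insertion channel it is $(1-p_i)^2/4$ nats as $p_i\to1$.
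\end{abstract}

\begin{IEEEkeywords}
Insertion/deletion channels, synchronization, channel capacity, low SNR, converse bounds.
\end{IEEEkeywords}

\section{Introduction}
A receiver that is not synchronized with the transmitter has to recover the timing from the same noisy samples that carry the data. Insertion/deletion channels with additive noise model this situation. If the positions of the deletions were known, deletions would be erasures and the capacity would be elementary. The basic question is how much is lost because they are not known, and how this loss depends on the noise.

In this paper, each input symbol is deleted independently with probability $d\in(0,1)$, and the survivors pass in order through a memoryless channel $W$. We first let $W$ be any binary-input memoryless symmetric (BMS) channel. The binary symmetric channel (BSC) gives the deletion-substitution channel, and the Gaussian channel with antipodal (BPSK) inputs gives the deletion-AWGN channel. We then allow real inputs under a power constraint. Last, we consider Gallager's model, in which a bit may also be replaced by two random bits.

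\subsection{Review of Existing Results}
Dobrushin~\cite{dob} proved the coding theorem for these channels, and Gallager~\cite{gal} gave an early achievable rate. Rahmati and Duman~\cite{rd} improved Gallager's bound for the deletion-substitution and random insertion channels, and gave an analytical bound for the deletion-AWGN channel. They use independent uniformly distributed (i.u.d.) inputs. Further bounds and simulations for noisy models appear in~\cite{dg,hu,fde,rd2}. Recently, Aghajan and Duman~\cite{ad} improved the deletion-substitution lower bounds using Markov inputs and Mrs.~Gerber's lemma.

Matching bounds are known mainly when all errors are rare. Without noise, the capacity is $\ln2-(1+o(1))d\ln(1/d)$ nats as $d\to0$~\cite{kms,km}. Kazemi and Duman~\cite{kd} showed that Gallager's bound has the correct dominant terms when both deletions and substitutions are rare. For the noiseless channel, the capacity is of order $1-d$ for all $d$~\cite{md}, and a computer-assisted approximation within $0.01$ bit is given in~\cite{pap}. An additive approximation of this kind gives no information once strong noise makes the capacity itself small.

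Less is known about strong noise. For fixed $d$, the bounds in~\cite{gal,rd} become negative. Sun~\cite{sun} showed that the i.u.d. information rate is then of order $c^2$, where $c$ is the capacity of $W$, whereas the erasure upper bound is of order $c$. Huang, Niesen and Gupta~\cite{hng} proved that on the Gaussian channel with real inputs, the capacity per unit energy is the same as when the deletion positions are known. They use pulse-position modulation, which needs a zero-cost input symbol, and their result concerns only the first-order term. We are not aware of an earlier determination of the leading high-noise term for binary inputs, or of the order of the synchronization loss in any of these high-noise models.

\subsection{Contributions of the Paper}
We bound the capacity from both sides, with converses that hold for arbitrary codes. The results are
\begin{itemize}
\item the synchronization loss within an absolute constant factor, for every deletion probability and every BMS channel (Theorem~\ref{thm:main});
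\item the capacity within an additive $O(d)$ throughout the range $d\le c^{3/2}$ (Theorem~\ref{thm:log});
\item the order $\mathrm{SNR}^{5/4}$ of the loss on the power-constrained deletion-AWGN channel (Theorem~\ref{thm:gauss});
\item the exact leading high-noise term for Gallager's channel, including the random insertion channel (Theorem~\ref{thm:ins}).
\end{itemize}

Several tools are borrowed. Revealing timing information and subtracting its entropy is the method of~\cite{fd,rd}. Quantizing that information at the scale of the drift, and indexing by output time, are both used in~\cite{sun}. Markov inputs for deletion channels go back to~\cite{dg}, and Lemma~\ref{lem:bc}(b) is from~\cite{ho}. The main new ingredient is in the converse. A codeword that reveals little about the timing must vary slowly, and slow variation forces redundancy in the output.

\subsection{Notation}
Logarithms are natural. The capacity $C$ is the supremum of the achievable rates, in nats per transmitted symbol. We put $\rho=1-d$. The letter $K$ denotes absolute constants that may change from line to line. We write $a\lesssim b$ for $a\le Kb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Binary symbols are $\pm1$, $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

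The input $X$ is regarded as an infinite sequence. The $j$-th output $Y_j$ is produced by the input at position $T_j$. We set $T_0=0$ and $U_j=X_{T_j}$. On a deletion channel the gaps $T_j-T_{j-1}$ are i.i.d. geometric, with mean $1/\rho$ and variance $d/\rho^2$. The mean number of outputs per input is $\mu$, so $\mu=\rho$ on a deletion channel.

For a BMS channel, let $Q$ be the output law under a uniform input. Then $W(dy|x)=(1+xV(y))Q(dy)$, where $|V|\le1$ and $V$ is symmetrically distributed under $Q$. Let $s=\E_QV^2$, and define
\[
\psi(t)=\tfrac{1+t}2\ln(1+t)+\tfrac{1-t}2\ln(1-t)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)},\qquad
\Psi(b)=D\big((1+bV)Q\,\|\,Q\big)=\E_Q\psi(bV).
\]
The capacity of $W$ is $c=\Psi(1)$, which we assume to be positive. Termwise comparison of the series gives
\begin{equation}\label{eq:psi}
\tfrac12sb^2\le\Psi(b)\le sb^2\ln2,\qquad c\le s\le2c,\qquad
I(U_1;Y_1)=c-\Psi(\E U_1)\le sH(U_1).
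\end{equation}
For real inputs, $W$ adds $\mathcal N(0,1)$ noise, $Q=\mathcal N(0,1)$, and codewords of length $n$ satisfy $\|x\|^2\le nP$.

\subsection{Organization of the Paper}
Section~\ref{sec:app} develops the common tools. Section~\ref{sec:del} treats noisy deletion channels and Section~\ref{sec:ins} treats Gallager's model. Section~\ref{sec:ex} gives examples and Section~\ref{sec:con} concludes. One proof is deferred to the Appendix.

\section{Main Approach}\label{sec:app}
We work with a fixed number $m$ of outputs. The first lemma justifies this for all of our models, and lets us assume that every block length below divides $m$.

\begin{lem}\label{lem:code}
(a) For a stationary input, with $\E X_1^2<P$ in the real case, $C\ge\mu\limsup_m I(X;Y^m)/m$.

(b) For every integer $\tau\ge1$, $C\le\mu\limsup_{m\to\infty,\,\tau|m}\sup I(X;Y^m)/m$. The supremum is over all input laws, subject to $\E\|U^m\|^2\le mP$ in the real case.
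\end{lem}
\begin{IEEEproof}
Let $J\le2n$ be the number of outputs produced by the first $n$ inputs. Then $\E J=\mu n$ and $\mathrm{Var}\,J=O(n)$.

(a) Draw each codeword as $k$ independent copies of $X^n$. The decoder tries all of the at most $(2n+1)^k$ ways to parse the output into $k$ blocks. It accepts a codeword if, for some parsing, the total information density exceeds $k(I(X^n;Y^J)-\epsilon)$. By the law of large numbers, the true codeword is accepted and meets the power constraint with probability tending to one. For each parsing, an independent codeword is accepted with probability at most $e^{-k(I(X^n;Y^J)-\epsilon)}$. Hence $nC\ge I(X^n;Y^J)-\ln(2n+1)$.

Now take $n=\lceil m/\mu\rceil$. Each output after the $J$-th adds at most $\ln2$ nats on average, or $P/2$ in the real case. Thus $I(X;Y^m)\le I(X^n;Y^J)+O(\E|m-J|)$, and the last term is $o(m)$.

(b) Pad the codewords of a reliable code of length $n$, using zeros in the real case. Take a multiple $m$ of $\tau$ with $m=\mu n+n^{2/3}+O(\tau)$. Since $\Pr(J>m)\to0$, the message can be decoded from $(Y^m,J)$. Apply Fano's inequality and $H(J)\le\ln(2n+1)$. In the real case, $\E\|U^m\|^2\le\rho nP\le mP$.
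\end{IEEEproof}

For a deletion channel, define the \emph{timing term} $A$ and the \emph{redundancy term} $B$ by
\[
A=I(T;Y^m|X),\qquad B=D(P_{Y^m}\|Q^m).
\]
The chain rule gives $I(X;Y^m)=\sum_j\E D(W(\cdot|U_j)\|Q)-A-B$, that is,
\begin{equation}\label{eq:dec}
I(X;Y^m)=mc-A-B\quad\text{(BMS)},\qquad
I(X;Y^m)=\tfrac12\E\|U^m\|^2-A-B\quad\text{(real inputs)}.
\end{equation}

The following informal calculation explains the exponents. An input with runs of about $L$ outputs has $B/m\approx s^2L$. Over $\tau$ outputs the timing drifts by $\sqrt{\tau d}$, which alters a fraction $\sqrt{\tau d}/L$ of the symbols. The drift becomes visible when $s\tau\sqrt{\tau d}/L\approx1$, and then $A/m\approx1/\tau$. Balancing the two terms gives a loss of $d^{1/5}s^{6/5}$. For a smooth real input the altered fraction is replaced by its square, which gives $d^{1/4}P^{5/4}$.

The next lemma is used to bound $A$ from above.

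\begin{lem}\label{lem:grid}
Let $w\ge1$ and $\kappa\ge0$. Suppose that $\|T_{j+k}-T_j-\kappa k\|_2\le w$ for all $j\ge0$ and $1\le k\le\tau$. Then there is a function $S$ of $T$ with $H(S)\lesssim m/\tau$, and there are integers $\hat t_1,\dots,\hat t_m$ determined by $S$, such that $\hat t_j$ depends only on $T^{j-1}$ and $\|T_j-\hat t_j\|_2\le3w$. On a deletion channel with $\tau d\ge1$, one may take $w=\sqrt{\tau d}/\rho$.
\end{lem}
\begin{IEEEproof}
Let $S_k=\lfloor T_{k\tau}/w\rfloor$ for $0\le k<m/\tau$. Each increment $S_{k+1}-S_k$ is an integer variable with variance at most $4$, so it has bounded entropy. For $k\tau<j\le(k+1)\tau$, put $\hat t_j=\lfloor wS_k+\kappa(j-k\tau)\rfloor$.
\end{IEEEproof}

The remaining two lemmas bound $A$ from below on a deletion channel, for an arbitrary input law. Let $\BC(u,u')$ be the Bhattacharyya coefficient between the output laws of the memoryless channel $W$ for input vectors $u$ and $u'$. Define a metric $\delta$ by
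\[
\delta(u,u')=s\cdot\#\{i:u_i\ne u_i'\}\quad\text{(BMS)},\qquad \delta(u,u')=\|u-u'\|\quad\text{(real inputs)}.
\]
Since $\E_Q\sqrt{1-V^2}\le e^{-s/2}$, we have $\BC\le e^{-\delta/2}$ in the first case. In the second, $\BC=e^{-\delta^2/8}$.

\begin{lem}\label{lem:bc}
(a) For disjoint intervals $I_k=(t_k,t_k']\subset[1,m]$, we have $A\ge\sum_kI(U_{I_k};Y_{I_k}|X,T_{t_k})$.

(b) If a random vector $U$ is sent through $W$, and $U'$ is an independent copy of $U$, then
\[
I(U;Y)\ge\E_U\big[-\ln\E_{U'}\BC(U,U')\big].
\]
\end{lem}
\begin{IEEEproof}
(a) By the chain rule, $A\ge\sum_kI(T;Y_{I_k}|X,Y^{t_k})\ge\sum_kI(T;Y_{I_k}|X,Y^{t_k},T_{t_k})$. Given $(X,T_{t_k})$, the pair $(U_{I_k},Y_{I_k})$ is independent of $Y^{t_k}$.

(b) Let $p_u$ be the output density, $p=\E p_U$ and $r=\E\sqrt{p_U}$. Then $-I(U;Y)=\E\ln\frac{p}{r\sqrt{p_U}}+\E\ln\frac{r}{\sqrt{p_U}}$. By Jensen's inequality the first term is at most $\ln\int p=0$. The second is at most $\E_U\ln\int r\sqrt{p_U}$.
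\end{IEEEproof}

For a vector $u$ of length $n$ and $1\le h<n$, let $\delta_h(u)=\delta(u_1^{n-h},u_{h+1}^n)$. When $nd\ge1$, call an interval $I$ of $n$ output times \emph{regular} if
\begin{equation}\label{eq:reg}
\delta_h(U_I)\le4\lceil h/w_n\rceil\quad\text{for all }1\le h<n,\qquad\text{where }w_n=\lfloor\sqrt{nd}\rfloor .
\end{equation}

\begin{lem}\label{lem:reg}
Let $nd\ge1$, and cut $\{1,\dots,m\}$ into consecutive intervals of length $n$. The expected number of irregular intervals is at most $72A+1$.
\end{lem}
\begin{IEEEproof}
Let $I=(t,t+n]$ with $t\ge n$. Condition on $X$ and $T_{t-n}$, and let $a$ be the resulting value of $I(U_I;Y_I)$. We claim that $I$ is irregular with conditional probability at most $36a$. We may assume that $9a\le1/4$.

By Lemma~\ref{lem:bc}(b), $a\ge\E[1-\BC(U_I,U_I')]\ge\frac19\Pr(\delta(U_I,U_I')>1)$. Hence there is a fixed vector $z$ with
\[
\Pr(\delta(U_I,z)>1)\le9a\le1/4 .
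\]

We show that $z$ is nearly invariant under short shifts. The unconditional laws of the $T_j$ satisfy
\[
\frac{\Pr(T_{j+1}=i)}{\Pr(T_j=i)}=\frac{(i-j)\rho}{jd}\qquad(i\ge j).
\]
At $i=T_j$ this ratio has mean $1$ and variance $1/(jd)$. So the total variation distance between $T_j$ and $T_{j+1}$ is at most $1/(2\sqrt{jd})$. Under our conditioning, $T_{t+1}$ and $T_{t+1+h}$ are therefore at distance less than $1/2$ whenever $h\le w_n$.

Use the superscripts $-$ and $+$ for the first and last $n-h$ coordinates. The vectors $U_I^-$ and $U_I^+$ are generated from $T_{t+1}$ and $T_{t+1+h}$ by the same kernel. Their laws are thus also at distance less than $1/2$, and
\[
\Pr(\delta(U_I^-,z^-)\le1)\ge\tfrac34,\qquad \Pr(\delta(U_I^-,z^+)\le1)>\tfrac14 .
\]
These two events intersect, so $\delta_h(z)\le2$ for all $h\le w_n$.

If $\delta(U_I,z)\le1$, it follows that $\delta_h(U_I)\le4$ for all $h\le w_n$. The triangle inequality gives $\delta_{h+h'}\le\delta_h+\delta_{h'}$, so $I$ is then regular. This proves the claim.

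Apply Lemma~\ref{lem:bc}(a) to the intervals $(t-n,t+n]$, separately for even and odd $t/n$. The expectations of $a$ sum to at most $2A$. The first interval contributes at most $1$.
\end{IEEEproof}

\section{Bounds on the Capacity of Noisy Deletion Channels}\label{sec:del}

\subsection{Binary-Input Symmetric Noise}
Let $C(d,W)$ be the capacity of the cascade. The synchronization loss is
\[
\Delta=(1-d)c-C(d,W),
\]
which is nonnegative by \eqref{eq:dec} and Lemma~\ref{lem:code}.

\begin{thm}\label{thm:main}
For every $d\in(0,1)$ and every BMS channel of capacity $c$,
\[
\Delta\asymp d(1-d)\ln\big(1+c^{6/5}d^{-4/5}\big).
\]
\end{thm}

\begin{thm}\label{thm:log}
For every BMS channel of capacity $c$ and every $0<d\le c^{3/2}$,
\[
\Big|\Delta-d\ln\min\Big\{\frac cd,\frac{c^3}{d^2}\Big\}\Big|\le Kd .
\]
\end{thm}

Before giving the proofs, we note that the constants depend neither on $d$ nor on $W$. Up to these constants, the noise enters the loss only through its capacity. Theorem~\ref{thm:main} gives $C(d,W)=(1-d)c\,(1-O(c^{1/5}))$ uniformly in $d$, so synchronization is free to first order when the noise is strong. The proofs show that first-order Markov inputs attain both estimates.

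Throughout this subsection, let
\[
G=s^3/d^2,\qquad \lambda=d^{1/5}s^{6/5}=dG^{2/5},\qquad N=\min\{s/d,\,G\}.
\]
Note that $\lambda\le s\le1$, and that $\sqrt G\le N\le G$ when $G\ge1$. With $b_j=\E[U_j|Y^{j-1}]$, the chain rule gives
\begin{equation}\label{eq:B}
B=\sum_{j\le m}\E\Psi(b_j).
\end{equation}
We need four propositions. The first gives achievability.

\begin{prop}\label{prop:ach}
(i) If $G\le1$, then $\Delta\lesssim\rho\lambda$. (ii) If $G\ge1$ and $d\le2/3$, then $\Delta\le d\ln N+Kd$.
\end{prop}
\begin{IEEEproof}
For a real $L\ge1$, let $X$ be the two-sided stationary symmetric Markov chain with flip probability
\begin{equation}\label{eq:q}
q=\frac{\rho}{2(L-d)} .
\end{equation}
In both cases below, $q\lesssim\rho/L$. The sequence $U$ is a symmetric Markov chain with
\[
\E U_jU_{j+1}=\frac{\rho(1-2q)}{1-d(1-2q)}=1-\frac1L .
\]

By Bayes' rule, $\E[U_j|Y^j]-b_j=V(1-b_j^2)/(1+b_jV)$, where $V=V(Y_j)$. Given $Y^{j-1}$, this increment has mean zero and second moment $(1-b_j^2)^2\,\E_Q[V^2/(1-b_j^2V^2)]\le s$. Hence $\E b_{j+1}^2\le(1-1/L)(\E b_j^2+s)$. Since $b_1=0$, we get $\E b_j^2\le s(L-1)$. By \eqref{eq:psi} and \eqref{eq:B},
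\begin{equation}\label{eq:Bup}
B\le ms^2(L-1).
\end{equation}
Also, for any discrete function $S$ of $T$, \eqref{eq:psi} gives
\begin{equation}\label{eq:Aup}
A\le H(S)+\sum_jI(U_j;Y_j|X,S)\le H(S)+s\sum_jH(U_j|X,S).
\end{equation}

(i) Take $L=2\lambda/s^2$ and $\tau=\lceil1/\lambda\rceil$. Since $G\le1$, we have $L\ge2$ and $\tau d\ge1$. Let $S$ and $\hat t_j$ be as in Lemma~\ref{lem:grid}, with $w=\sqrt{\tau d}/\rho$.

Let $D_j$ be the distance from $\hat t_j$ to the nearest input symbol that differs from $X_{\hat t_j}$. By stationarity, $D_j$ is independent of $T$, and $\Pr(D_j=k)\le2q$. By Chebyshev's inequality, $\Pr(U_j\ne X_{\hat t_j}|D_j=k)\le9w^2/k^2$. The binary entropy of $p$ is at most $2p^{2/3}$, so
\[
H(U_j|X,S)\le4q\sum_{k\ge1}\min\{1,(3w/k)^{4/3}\}\lesssim qw .
\]
Thus $(A+B)/m\lesssim1/\tau+s\sqrt{\tau d}/L+s^2L\lesssim\lambda$. Now apply Lemma~\ref{lem:code}(a).

(ii) Take $L=\max\{1,d/s^2\}$, so that $N=s/(dL)$ and $B\le md$. Take $\tau=\lceil L/s\rceil$ and $S=(T_{k\tau})_{k\le m/\tau}$.

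The number of deletions in a block of $\tau$ outputs has mean $\nu=\tau d/\rho\ge1/N$. Comparison with the geometric law bounds its entropy by $\nu(1+\ln(1+1/\nu))$. Hence $H(S)\le m(d/\rho)(\ln N+2)$.

If the block containing $j$ has $i$ deletions, then $S$ confines $T_j$ to $i+1$ consecutive positions. The input is constant on them except with probability at most $qi$. Therefore $H(U_j|X,S)\le q\nu\lesssim d/s$. Now apply \eqref{eq:Aup} and Lemma~\ref{lem:code}(a).
\end{IEEEproof}

We turn to the converse, where the input law is arbitrary. Put $\beta=B/m$. For a window $J$ of $\ell$ consecutive output times, let $\bar U_J$ be the average of $U$ over $J$. Let
\[
F(\ell)=\frac1m\sum_J\E\bar U_J^2,
\]
where the sum is over all such windows in $[1,m]$. The next proposition says that small redundancy rules out slow variation.

\begin{prop}\label{prop:F}
For every $\ell\ge1$, $\displaystyle F(\ell)\le\frac1\ell+3\sqrt{\frac{\beta}{s^2\ell}+\frac\beta s}$.
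\end{prop}
\begin{IEEEproof}
Let $R_j(h)=\E U_jU_{j-h}$. With sums over $1\le h<\min\{\ell,j\}$, put
\[
\Sigma_j=\sum_hR_j(h)^2,\qquad Z_j=\sum_hR_j(h)V(Y_{j-h}).
\]
Given $U$, the variables $V(Y_i)$ are independent, with mean $sU_i$ and second moment $s$. Hence $\E b_jZ_j=\E U_jZ_j=s\Sigma_j$ and $\E Z_j^2\le s(1+s\ell)\Sigma_j$. By Cauchy--Schwarz, $\E b_j^2\ge s\Sigma_j/(1+s\ell)$. Then \eqref{eq:psi} and \eqref{eq:B} give
\[
\frac1m\sum_j\Sigma_j\le\frac{2\beta(1+s\ell)}{s^2}.
\]
Each pair of times lies in at most $\ell$ windows. Therefore
\[
F(\ell)\le\frac1\ell+\frac2{\ell m}\sum_{j,h}|R_j(h)|\le\frac1\ell+2\Big(\frac1{\ell m}\sum_j\Sigma_j\Big)^{1/2}.
\]
Combining the two displays proves the claim.
\end{IEEEproof}

\begin{prop}\label{prop:pow}
For every $G_0\ge1$ there is $\kappa>0$ such that $\Delta\ge\kappa\rho\lambda$ whenever $G\le G_0$.
\end{prop}
\begin{IEEEproof}
In this proof, constants may depend on $G_0$. By Lemma~\ref{lem:code}(b), it suffices to show that $A+B\gtrsim m\lambda$ for all large $m$ and all input laws. We may assume that $\beta\le10^{-4}\lambda$.

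Let $\ell=100+\lceil\lambda/s^2\rceil$. Since $\lambda/s^2=(d^2/s^8)^{1/10}\ge G_0^{-1/10}$, we have $\ell\lesssim\lambda/s^2\le1/\lambda$. Proposition~\ref{prop:F} gives $F(\ell)<1/10$.

Let $n=\lceil K_1/\lambda\rceil$ with $K_1$ a large constant. Then $nd\ge1$ and $\ell\le n/4$. In a regular interval of length $n$, the number of disagreeing pairs at any lag $h<\ell$ is at most
\[
\frac4s\Big(1+\frac{\ell}{w_n}\Big)\lesssim\frac1\lambda+\frac{\lambda^{3/2}}{s^3\sqrt d}=\frac2\lambda .
\]
For $K_1$ large enough this is at most $n/16$.

Now $1-\bar U_J^2$ equals $4/\ell^2$ times the number of disagreeing pairs in $J$. Summing over the windows inside a regular interval gives $\sum_J(1-\bar U_J^2)\le n/4$. There are at least $3n/4$ such windows, so $\sum_J\bar U_J^2\ge n/2$.

The expected number of regular intervals is therefore at most $2mF(\ell)/n\le m/(5n)$. Lemma~\ref{lem:reg} yields $72A+1\ge4m/(5n)\gtrsim m\lambda$.
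\end{IEEEproof}

When deletions are rare, each of them reveals a logarithmic amount of timing information. The following bound is proved in the Appendix.

\begin{prop}\label{prop:log}
If $G\ge1$, then $\Delta\ge d\ln N-Kd$.
\end{prop}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:log}]
If $d\le c^{3/2}$, then $G\ge1$ and $d<2/3$. By \eqref{eq:psi}, $N$ is within a factor $8$ of $\min\{c/d,c^3/d^2\}$. Apply Propositions~\ref{prop:ach}(ii) and~\ref{prop:log}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Since $c\asymp s$, we must show that $\Delta\asymp d\rho\ln(1+G^{2/5})$. Choose a large absolute constant $G_0$.

If $G\ge G_0$, then $d\le1/2$ and $\sqrt G\le N\le G$. Propositions~\ref{prop:ach}(ii) and~\ref{prop:log} give $\Delta\asymp d\ln G$, as required.

If $G\le G_0$, we must show that $\Delta\asymp\rho\lambda$. The lower bound is Proposition~\ref{prop:pow}. The upper bound is Proposition~\ref{prop:ach} if $G\le1$ or $d\le2/3$. Otherwise $\lambda\ge d>2/3$, and $\Delta\le\rho c$ suffices.
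\end{IEEEproof}

\subsection{Deletion-AWGN Channel with a Power Constraint}
Let $C(d,P)$ be the capacity with real inputs of average power $P$ and noise of unit variance.

\begin{thm}\label{thm:gauss}
For every $d\in(0,1)$ there is $P_0(d)>0$ such that, for $0<P\le P_0(d)$,
\[
\frac{1-d}2\ln(1+P)-C(d,P)\asymp(1-d)\,d^{1/4}P^{5/4}.
\]
\end{thm}

The first-order consequence $C(d,P)\sim(1-d)P/2$ is the capacity per unit energy found in~\cite{hng}. The difficulty in the converse is that a codeword may concentrate its energy in bursts of any duration. We handle this by a dyadic stopping argument in the style of the Calder\'on--Zygmund decomposition.

\begin{prop}\label{prop:energy}
There is $\tau_0(d)$ such that, for every power of two $\tau\ge\tau_0(d)$ dividing $m$ and every input law with $\E\|U^m\|^2<\infty$,
\[
\E\|U^m\|^2\lesssim(\tau/d)^{1/5}\,(A+B+m/\tau).
\]
\end{prop}
\begin{IEEEproof}
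Let $\mathcal L=A+B+m/\tau$, and let $n_0$ be the least power of two with $n_0d\ge1$. Start from the consecutive intervals of length $\tau$. Select an interval if it is regular or has length $n_0$. Otherwise split it into halves and repeat.

The selected intervals partition $\{1,\dots,m\}$. Let $\mathcal S_n$ be the random set of those of length $n$. For $n<\tau$, each of them has an irregular parent. Lemma~\ref{lem:reg} therefore gives $\E|\mathcal S_n|\lesssim\mathcal L$ for every $n$.

\emph{Approximation in a subspace.} For $n>n_0$, let $e_n=(n/d)^{1/5}$. Since $1\le n/e_n^2\le n$, there is a power of two $k\le n$ with $k\le n/e_n^2<2k$. Let $\Pi$ be the orthogonal projection that averages a vector of length $n$ over consecutive blocks of length $k$. Its rank is $r=n/k\le2e_n^2$. For a regular interval $I$, \eqref{eq:reg} gives
\begin{equation}\label{eq:res}
\|U_I-\Pi U_I\|^2\le\frac1k\sum_{h<k}\delta_h(U_I)^2\lesssim1+\frac{k^2}{nd}\lesssim e_n .
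\end{equation}
For $n=n_0$, let $\Pi$ be the identity, of rank $r=n_0$.

\emph{Energy in the subspace.} Fix $n$, and let $I$ range over all $m/n$ dyadic intervals of length $n$. Put
\[
Z_I=\|\Pi Y_I\|^2-r,\qquad \eta=\frac1{4\sqrt r},\qquad \vartheta=\frac{1+\ln(\tau/n)}\eta .
\]
Under $Q^m$, the $Z_I$ are independent centered chi-square variables, and $\E_Qe^{\eta Z_I}\le e^{2\eta^2r}=e^{1/8}$. Hence $\E_Qe^{\eta(Z_I-\vartheta)_+}\le1+n/\tau$. Under the actual law, $\E[Z_I|U]=\|\Pi U_I\|^2$. Jensen's inequality and the Donsker--Varadhan inequality $\E f\le B+\ln\E_Qe^f$ give
\[
\eta\sum_I\E(\|\Pi U_I\|^2-\vartheta)_+\le\eta\sum_I\E(Z_I-\vartheta)_+\le B+m/\tau .
\]
Consequently,
\begin{equation}\label{eq:proj}
\E\sum_{I\in\mathcal S_n}\|\Pi U_I\|^2\le\frac{B+m/\tau}\eta+\vartheta\,\E|\mathcal S_n|\lesssim\sqrt r\,(1+\ln(\tau/n))\,\mathcal L .
\end{equation}

Add \eqref{eq:res} and \eqref{eq:proj} over the selected intervals of all dyadic lengths. This gives
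\[
\E\|U^m\|^2\lesssim\mathcal L\Big(\sqrt{n_0}\,(1+\ln\tau)+\sum_{n_0<n\le\tau}(n/d)^{1/5}(1+\ln(\tau/n))\Big).
\]
The sum over dyadic $n$ is $\lesssim(\tau/d)^{1/5}$. So is the first term once $\tau\ge\tau_0(d)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
In this proof, let $\lambda=d^{1/4}P^{5/4}$. As $P^2=o(\lambda)$, it suffices to show that $\rho P/2-C(d,P)\asymp\rho\lambda$.

\emph{Converse.} Write $\mathcal E=\E\|U^m\|^2\le mP$. Proposition~\ref{prop:energy} gives $A+B\ge\mathcal E/e_*-m/\tau$, where $e_*=K(\tau/d)^{1/5}\ge2$. By \eqref{eq:dec},
\[
\frac{I(X;Y^m)}m\le\frac P2-\frac P{e_*}+\frac1\tau .
\]
Choose a power of two $\tau\in[K_1/\lambda,2K_1/\lambda)$. Since $Pd^{1/5}=\lambda^{4/5}$, we have $P/e_*\gtrsim\lambda K_1^{-1/5}$, while $1/\tau\le\lambda/K_1$. Taking $K_1$ to be a large absolute constant proves the converse.

\emph{Achievability.} Let $L=\lambda/P^2$ and $\tau=\lceil1/\lambda\rceil$. For small $P$ we have $L\ge1$ and $\tau d\ge1$. Let $X$ be a centered stationary Gaussian process with $\E X_0X_i=P'e^{-(\rho i/L)^2}$, where $P'<P$. Then $\E(X_0-X_i)^2\le2P\rho^2i^2/L^2$. With $S$ and $\hat t_j$ from Lemma~\ref{lem:grid},
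\[
A\le H(S)+\tfrac12\sum_j\E(U_j-X_{\hat t_j})^2\lesssim m\big(1/\tau+P\tau d/L^2\big)\lesssim m\lambda .
\]
Let $\Sigma_T$ be the covariance matrix of $U^m$ given $T$. By convexity of the divergence and $x-\ln(1+x)\le x^2/2$,
\[
B\le\tfrac14\E\,\mathrm{tr}\,\Sigma_T^2\le\tfrac14mP^2\Big(1+2\rho\sum_{i\ge1}e^{-2(\rho i/L)^2}\Big)\lesssim mP^2L=m\lambda .
\]
Apply \eqref{eq:dec} and Lemma~\ref{lem:code}(a), and let $P'\uparrow P$.
\end{IEEEproof}

\section{Bounds on the Capacity of Random Insertion Channels}\label{sec:ins}
In Gallager's model~\cite{gal}, each bit is deleted with probability $d=p_d\in[0,1)$ and replaced by two uniform random bits with probability $p_i$. With the remaining probability $p_t=1-p_d-p_i>0$, it is passed through a BSC with crossover probability $p_e<1/2$. Here $\mu=p_t+2p_i$. A constant input produces an average output bias of
\[
\theta=p_t(1-2p_e)/\mu .
\]

\begin{thm}\label{thm:ins}
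For all parameters with $\theta\le1/4$, the capacity of Gallager's channel satisfies
\[
\frac{\mu\theta^2}2\big(1-K\theta^{2/5}\big)\le C\le\frac{\mu\theta^2}2\big(1+K\theta\big).
\]
\end{thm}

The upper bound does not follow from revealing the insertion positions. As $p_i\to1$, that would give a bound of order $1-p_i$, while the capacity is of order $(1-p_i)^2$. We show instead that the receiver learns almost nothing about these positions, even if it knows the input.

Let $\phi_j=1$ if $Y_j$ is the first output produced by its input symbol, and $\phi_j=0$ otherwise. Put
\[
\alpha=p_t/\rho,\qquad\gamma=\alpha(1-2p_e),\qquad p_*=1/(2-\alpha).
\]
Then $\theta=\gamma p_*$ and $\gamma\le2\theta\le1/2$. The sequence $\phi$ is a Markov chain with
\begin{equation}\label{eq:phi}
\E[\phi_{j+1}-p_*\,|\,\phi^j]=-(1-\alpha)(\phi_j-p_*).
\end{equation}
Given $X$, $T^j$, $\phi^j$ and $Y^{j-1}$, the output $Y_j$ has mean $\gamma\phi_jU_j$. In this section $Q$ is uniform on $\{\pm1\}$.

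We will use two hidden state sequences. One is $Z_j=(T_j,\phi_j)$, for a fixed input. The other is $Z_j=(U_j,\phi_j)$, for the Markov input \eqref{eq:q}. In both cases,
\begin{equation}\label{eq:ker}
\Pr(Y_j=y,\,Z_{j+1}=z'\,|\,Z^j,Y^{j-1})=\tfrac12\big[\Lambda_0(Z_j,z')+y\gamma\phi_jU_j\Lambda_1(Z_j,z')\big].
\end{equation}
Here $\Lambda_0$ is the transition kernel of $Z$, and $\Lambda_1$ is the kernel when the current bit is passed rather than replaced.

\begin{prop}\label{prop:filter}
Let $f$ be a function of $Z_j$ such that $|\E[f|Z_i]|\le\eta_i$ for all $i\le j$. Then
\[
\E\big(\E[f|Y^{j-1}]\big)^2\le(\E f)^2+16\gamma^2\sum_{i\le j}\eta_i^2 .
\]
\end{prop}
\begin{IEEEproof}
Let $M_i=\E[f|Y^i]$ for $0\le i<j$. By \eqref{eq:ker} and Bayes' rule, $M_i=(M_{i-1}+Y_ia)/(1+Y_ia')$, where $|M_{i-1}|\le\eta_{i+1}$, $|a|\le\gamma\eta_{i+1}$ and $|a'|\le\gamma$. Thus $|M_i-M_{i-1}|\le4\gamma\eta_{i+1}$. The claim follows from the orthogonality of martingale increments.
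\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ins}]
\emph{Converse.} Let $p_j=\E[\phi_j|X,Y^{j-1}]$, so that $|\E[Y_j|X,Y^{j-1}]|\le\gamma p_j$. For each fixed input, apply Proposition~\ref{prop:filter} to $f=\phi_j-p_*$. By \eqref{eq:phi} we may take $\eta_i=(1-\alpha)^{j-i}$. Hence, uniformly over input laws,
\[
\E p_j^2\le p_*^2+16\gamma^2/\alpha+o(1)\le p_*^2+16\gamma+o(1)\qquad(j\to\infty).
\]
Since $\psi(t)\le t^2/2+t^4$,
\[
I(X;Y^m)\le\E D(P_{Y^m|X}\|Q^m)\le\sum_j\E\psi(\gamma p_j)\le m\big(\theta^2/2+K\theta^3\big)+o(m).
\]
Apply Lemma~\ref{lem:code}(b).

\emph{Achievability.} Use the Markov input \eqref{eq:q} with $L=\theta^{-8/5}\ge2$, and let $\tau=\lceil\theta^{-12/5}\rceil$.

At least $\lfloor(j-i)/2\rfloor$ new input symbols appear between output times $i$ and $j$. So Proposition~\ref{prop:filter} applies to $f=\phi_jU_j$ with $\eta_i=(1-1/L)^{\lfloor(j-i)/2\rfloor}$ and $\E f=0$. This gives
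\[
D(P_{Y^m}\|Q^m)=\sum_j\E\psi\big(\gamma\,\E[\phi_jU_j|Y^{j-1}]\big)\lesssim m\theta^4L .
\]

Next, $T_j-T_{j-1}=\phi_j\zeta_j$, where the $\zeta_j$ are i.i.d. geometric with mean $1/\rho$ and are independent of $\phi$. By \eqref{eq:phi}, the variables $\phi_{j+1}-p_*+(1-\alpha)(\phi_j-p_*)$ are bounded martingale differences. Summing them shows that any $k$ consecutive terms $\phi_j-p_*$ have a sum of $L^2$ norm $\lesssim\sqrt k$. Lemma~\ref{lem:grid} therefore applies with $\kappa=p_*/\rho$ and $w=K\sqrt\tau/\rho$.

Put $\hat U_j=X_{\hat t_j}$. Then $\Pr(\hat U_j\ne U_j)\le3qw\lesssim\sqrt\tau/L$. As $\hat t_j$ depends only on $T^{j-1}$,
\[
\E\hat U_jY_j=\gamma\,\E\phi_jU_j\hat U_j\ge\theta-K\theta\sqrt\tau/L-o(1).
\]
Use $\prod_j(1+\theta\hat U_jy_j)/2$ as an auxiliary law for $Y^m$ given $(X,S)$. Nonnegativity of the divergence gives
\[
I(X;Y^m)\ge I(X,S;Y^m)-H(S)\ge\sum_j\E\ln(1+\theta\hat U_jY_j)-D(P_{Y^m}\|Q^m)-H(S).
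\]
For $v=\pm1$ we have $\ln(1+\theta v)=\psi(\theta)+(v-\theta)\operatorname{artanh}\theta$. Therefore
\[
\liminf_m\frac{I(X;Y^m)}m\ge\frac{\theta^2}2-K\Big(\frac{\theta^2\sqrt\tau}L+\theta^4L+\frac1\tau\Big)\ge\frac{\theta^2}2-K\theta^{12/5}.
\]
Apply Lemma~\ref{lem:code}(a).
\end{IEEEproof}

\section{Examples}\label{sec:ex}

\subsection{Deletion-Substitution Channel}
Theorems~\ref{thm:main} and~\ref{thm:log} divide the parameters into three regimes, for the BSC as for any BMS channel. The last column gives the order of the mean run length, in received symbols, of a Markov input that attains the estimate.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Range & Loss $\Delta$ & Run length\\\hline
$d\le c^2$ & $d\ln(c/d)+O(d)$ & $1$\\
$c^2\le d\le c^{3/2}$ & $d\ln(c^3/d^2)+O(d)$ & $d/c^2$\\
$d\ge c^{3/2}$ & $\Theta\big((1-d)\,d^{1/5}c^{6/5}\big)$ & $d^{1/5}c^{-4/5}$\\\hline
\end{tabular}
\end{center}
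For fixed $d$ and $\varepsilon=1-2p_e\to0$, the capacity is $(1-d)\varepsilon^2/2-\Theta(\varepsilon^{12/5})$. The i.u.d. rate is at most $\varepsilon^4(1-d)^3/(4d)$~\cite[Theorem~1]{sun}, a vanishing fraction of this.

Theorem~\ref{thm:main} also implies $C(d,W)\asymp(1-d)c$ for all $d$ and $W$. For $c$ below a small absolute constant $c_0$ this is immediate. For larger $c$, degrade $W$ by erasures to capacity $c_0$. This extends the order estimate of~\cite{md} to every BMS channel.

\subsection{Deletion-AWGN Channel}
With BPSK at signal-to-noise ratio $P$, we have $c=P/2+O(P^2)$. For fixed $d$ and $P\to0$,
\[
C_{\rm BPSK}=\tfrac{1-d}2P-\Theta(P^{6/5}),\qquad C(d,P)=\tfrac{1-d}2P-\Theta(P^{5/4}).
\]
At a small rate $R$, the required energy per bit thus exceeds its minimum by a factor $1+\Theta(R^{1/5})$ with BPSK, and by a factor $1+\Theta(R^{1/4})$ with the best real inputs. Without deletions, the factor is $1+\Theta(R)$ in both cases. In the terminology of~\cite{ver}, any positive deletion probability makes the wideband slope zero.

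\subsection{Random Insertion Channel}
For $p_d=p_e=0$ we have $\mu=1+p_i$ and $\theta=(1-p_i)/(1+p_i)$. As $p_i\to1$, Theorem~\ref{thm:ins} gives
\[
C=\frac{(1-p_i)^2}{4\ln2}\Big(1+O\big((1-p_i)^{2/5}\big)\Big)\quad\text{bits per transmitted bit}.
\]

\section{Conclusions}\label{sec:con}
We have determined, within absolute constants, the capacity lost to deletions on every BMS channel. We have also found the order of the low-SNR loss with power-constrained real inputs, and the leading high-noise term for Gallager's channel. In each model, strong noise makes synchronization free to first order.

We have not identified the constants multiplying $c^{6/5}$ and $P^{5/4}$, or shown that the corresponding limits exist. For Gallager's channel with insertions, our second-order terms do not match. The exact capacity at a fixed noise level, including the noiseless case, remains open.

\appendices
\section{Proof of Proposition~\ref{prop:log}}
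Since $\Delta\ge0$, we may assume that $N\ge16$. Let $L=\max\{1,d/s^2\}$, so that $N=s/(dL)$. Let
\[
n=\Big\lfloor\frac1{d\sqrt N}\Big\rfloor\asymp\frac{\sqrt N\,L}s,\qquad\text{so that}\qquad\rho^n\ge1-N^{-1/2}\ge\tfrac12 .
\]
Fix any input law and put $b=\beta/d$. We will show that
\begin{equation}\label{eq:goal}
A/m\ge d\big(\ln N-K(1+\sqrt b)\big).
\end{equation}

\emph{Locating one deletion.} Cut the outputs into blocks of length $n$. For the block $(kn,(k+1)n]$, condition on $X$ and $T_{kn}$. Let $\xi_1,\dots,\xi_{n+1}$ be the input symbols that follow position $T_{kn}$, and let $u^t$ be $\xi$ with its $t$-th symbol removed. There are three possibilities for the block of $U$.
\begin{itemize}
\item With probability $\rho^n$, none of the first $n$ symbols is deleted, and the block is $u^{n+1}$.
\item For each $t\le n$, with probability $d\rho^n$, only $\xi_t$ is deleted, and the block is $u^t$.
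\item Otherwise at least two of the $n+1$ symbols are deleted. This has probability at most $(nd)^2\le1/N$.
\end{itemize}
The Hamming distance between $u^t$ and $u^{t'}$ is the number $r(t,t')$ of run boundaries of $\xi$ between positions $t$ and $t'$. Define
\[
Z_t=\sum_{t'\le n}e^{-sr(t,t')/2},\qquad\Phi_t=\min\big\{1,\;dZ_t+e^{-sr(t,n)/2}+1/N\big\}.
\]
Then $\E_{U'}\BC(u^t,U')\le\Phi_t$. In Lemma~\ref{lem:bc}(b) every outcome contributes a nonnegative amount, so we may keep only the single-deletion outcomes. Together with Lemma~\ref{lem:bc}(a), this gives
\begin{equation}\label{eq:APhi}
A/m\ge d\rho^n\,\E[-\ln\Phi_t].
\end{equation}
From here on, probabilities and expectations include a uniform choice of the block and of $t\in\{1,\dots,n\}$.

\emph{Groups of runs.} Cut $\xi_1^n$ into groups of $g=\lceil1/s\rceil$ consecutive runs, the last group possibly having fewer. Let $\Gamma_i$ be the length of group $i$. Let $\Gamma$ be the length of the group containing $t$, and put $\Gamma'=s\Gamma/L$.

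Positions in groups $i$ and $i'$ satisfy $sr(t,t')\ge|i-i'|-1$. Hence, for every $\xi$,
\begin{equation}\label{eq:Z}
\frac1n\sum_{t\le n}\frac{Z_t}\Gamma\le\frac1n\sum_{i,i'}\Gamma_{i'}e^{-(|i-i'|-1)/2}\le7 .
\end{equation}

A group of length $\Gamma_i\ge2g\ell$ contains at least $\Gamma_i/2$ constant windows of length $\ell$. With probability $\rho^n\ge1/2$, independently of $\xi$, the block of $U$ equals $\xi_1^n$. It follows that $\Pr(\Gamma\ge2g\ell)\le4F(\ell)$.

For $y\ge1$, take $\ell=\lceil yL\rceil$. We have $\beta/s^2\le bL$ and $\beta/s\le b/N$, so Proposition~\ref{prop:F} gives
\[
\Pr(\Gamma'\ge8y)\lesssim\frac1y+\sqrt{\frac by+\frac bN}.
\]
Since $\Gamma'\le\sqrt N$ always, we conclude that
\begin{equation}\label{eq:tail}
\Pr(\Gamma'\ge y)\lesssim(1+\sqrt b)/\sqrt y\qquad\text{for all }y\ge1 .
\end{equation}
In particular, $\E\ln(1+\Gamma')\lesssim1+\sqrt b$.

\emph{The end of the block.} Let $\mathcal F$ be the event $e^{-sr(t,n)/2}>1/N$. On $\mathcal F$, the position $t$ lies in one of the last $2\ln N+2$ groups. Splitting according to whether $\Gamma'\ge N^{1/4}$, and using \eqref{eq:tail},
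\[
\Pr(\mathcal F)\lesssim(1+\sqrt b)N^{-1/8}+\frac{N^{1/4}(L/s)\ln N}n\lesssim(1+\sqrt b)N^{-1/8}.
\]

\emph{Conclusion.} We have $dZ_t=(Z_t/\Gamma)\Gamma'/N$. Therefore
\[
-\ln\Phi_t\ge\ln N-\ln(2+Z_t/\Gamma)-\ln(1+\Gamma')-\mathbf 1_{\mathcal F}\ln N .
\]
Take expectations, using Jensen's inequality and \eqref{eq:Z} for the second term. This gives $\E[-\ln\Phi_t]\ge\ln N-K(1+\sqrt b)$. Since $(1-\rho^n)\ln N$ is bounded, \eqref{eq:APhi} implies \eqref{eq:goal}.

Adding $B/m=db$ to \eqref{eq:goal}, we get
\[
(A+B)/m\ge d\big(\ln N+b-K(1+\sqrt b)\big)\ge d(\ln N-K').
\]
By \eqref{eq:dec} and Lemma~\ref{lem:code}(b), $\Delta\ge\rho d(\ln N-K')$. Finally, $d\ln N\le d\ln(1/d)\le1$, so $\Delta\ge d\ln N-(K'+1)d$.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{dob} R.~L. Dobrushin, ``Shannon's theorems for channels with synchronization errors,'' \emph{Probl. Inf. Transm.}, vol.~3, no.~4, 1967.
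\bibitem{gal} R.~G. Gallager, ``Sequential decoding for binary channels with noise and synchronization errors,'' MIT Lincoln Laboratory Group Report, 1961.
\bibitem{rd} M.~Rahmati and T.~M. Duman, ``Bounds on the capacity of random insertion and deletion-additive noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1101.1310.
\bibitem{dg} S.~Diggavi and M.~Grossglauser, ``On information transmission over a finite buffer channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, 2006.
\bibitem{hu} J.~Hu, T.~M. Duman, M.~F. Erden, and A.~Kav\v{c}i\'c, ``Achievable information rates for channels with insertions, deletions and intersymbol interference with i.i.d. inputs,'' \emph{IEEE Trans. Commun.}, vol.~58, no.~4, 2010.
\bibitem{fde} D.~Fertonani, T.~M. Duman, and M.~F. Erden, ``Bounds on the capacity of channels with insertions, deletions and substitutions,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~1, 2011.
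\bibitem{rd2} M.~Rahmati and T.~M. Duman, ``Achievable rates for noisy channels with synchronization errors,'' arXiv:1203.6396.
\bibitem{ad} A.~Aghajan and T.~M. Duman, ``Lower bounds on deletion channel capacity in the high-deletion regime via channel composition,'' arXiv:2611.36585, 2026.
\bibitem{kms} A.~Kalai, M.~Mitzenmacher, and M.~Sudan, ``Tight asymptotic bounds for the deletion channel with small deletion probabilities,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{km} Y.~Kanoria and A.~Montanari, ``Optimal coding for the binary deletion channel with small deletion probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.
\bibitem{kd} M.~Kazemi and T.~M. Duman, ``Characterization of deletion/substitution channel capacity for small deletion and substitution probabilities,'' arXiv:2503.02545, 2025.
\bibitem{md} M.~Mitzenmacher and E.~Drinea, ``A simple lower bound for the capacity of the deletion channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~10, 2006.
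\bibitem{pap} D.~Papailiopoulos, ``Binary deletion channel capacity to within one hundredth of a bit,'' arXiv:2609.19412, 2026.
\bibitem{sun} B.~Sun, ``Cubic information rates for i.i.d. inputs at high deletion probabilities,'' arXiv:2612.17815, 2026.
\bibitem{hng} Y.-C. Huang, U.~Niesen, and P.~Gupta, ``Energy-efficient communication in the presence of synchronization errors,'' arXiv:1301.6589.
\bibitem{fd} D.~Fertonani and T.~M. Duman, ``Novel bounds on the capacity of the binary deletion channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010.
\bibitem{ho} D.~Haussler and M.~Opper, ``Mutual information, metric entropy and cumulative relative entropy risk,'' \emph{Ann. Statist.}, vol.~25, no.~6, 1997.
\bibitem{ver} S.~Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.
\end{thebibliography}
\end{document}
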